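\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}

\begin{document}
\title[The fastest leaking holes.]
{The fastest leaking holes in hyperbolic systems with distortion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunimovich and Yurchenko asked which hole of a given measure makes a chaotic system leak fastest, and found the
answer for Markov holes of maps with constant slope. We solve the problem for small holes and arbitrary H\"older
Gibbs measures of expanding circle maps, Anosov diffeomorphisms of the two-torus and subshifts of finite type. The
holes are arbitrary arcs, discs and cylinders, respectively. The maximal escape rate through a hole of measure $h$ is
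$h+h^2\ln(1/h)/\chi+O(h^2)$, where $\chi$ is the value of a problem of ergodic optimization. For the physical measure,
$\chi$ is the smallest unstable Lyapunov exponent of an invariant measure. Optimal holes must follow the least
unstable orbits. Typically there is a least unstable periodic orbit, and then a suitable hole beside it achieves the
maximum up to $O(h^2)$. This hole also leads at every finite time against all holes that are not nearly optimal
themselves. We solve the same problem to order $h^2\ln(1/h)$ for polynomially many holes, and for round holes of
hyperbolic toral automorphisms in every dimension.
\end{abstract}
\maketitle

\section{Introduction.}
Two holes of the same measure can drain a chaotic system at different rates. Bunimovich and Yurchenko \cite{BY}
proved that, for Markov holes of the doubling map, a longer Poincar\'e recurrence time gives a larger escape rate,
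and that this order is already visible at finite times. Their maps have constant slope, or are conjugate to such
maps. They left open the case of maps with distortion.

The theory of small holes developed since then does not settle this. Keller and Liverani \cite{KL} and
Ferguson and Pollicott \cite{FP} found the first term of the escape rate for holes shrinking to a point. At every
nonperiodic point this term is the measure $h$ of the hole, so all serious candidates are tied. Higher order terms
have been obtained formally \cite{BD}, for Markov holes of piecewise linear and Markov models
\cite{GDA}, \cite{CKD}, \cite{DK}, and for the hole $[0,h]$ of the doubling map \cite{De}. In the last paper Dettmann
found a term $h^2\ln h$ and argued that it should occur widely. He also showed that at nonperiodic points the first
order asymptotics can set in arbitrarily slowly. To find a best hole one needs estimates that are uniform in the
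position.

The closest result on the maximum itself is due to Bonanno, Cristadoro and Lenci \cite{BCL}. They found the best
cylinder of a given length for Bernoulli measures, showed that the ordering of \cite{BY} fails for unequal weights,
and observed that Markov measures already behave in a more complicated way (see also \cite{ACT}).

We treat all H\"older Gibbs measures, and holes that need not be Markov. The answer is
$$
\sup\{\rho(A): A \text{ is a hole of measure } h\}=h+\frac{h^2\ln(1/h)}{\chi}+O(h^2).
$$
For the physical measure, $\chi$ is the minimum of the unstable Lyapunov exponent over \emph{all} invariant measures.
Thus the constant is in general different from the exponent of the escaping measure, and it is determined by orbits
of measure zero.

The mechanism is the following. As long as a hole has not returned to itself, none of its mass is counted twice, and
each such step adds $h^2$ to the escape rate. A return becomes unavoidable once the dynamics has stretched the hole to
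unit size. So the hole should lie on an orbit that stretches it as slowly as possible. Typically such an orbit is
periodic \cite{Co}, \cite{HLMXZ}, \cite{HXY}. A hole centered on it returns after one period and leaks slowly. A
suitable hole a bounded number of radii away follows the orbit for as long as possible without returning.

We also prove the converse: every nearly optimal hole follows a least unstable orbit. Both main features of
\cite{BY} survive distortion in an extremal form. Holes with nearly the longest recurrence time are nearly optimal,
and their advantage over the holes that are not nearly optimal holds at all finite times. We do not determine the
bounded coefficient of $h^2$, so we do not rank the nearly optimal holes among themselves. Already for the hole
$[0,h]$ of the doubling map the corresponding coefficient is a fractal function of $h$ \cite{De}.

Section \ref{sec:def} gives the definitions and a uniform estimate for the loss of mass at each step. The theorems on
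a single hole are stated and proved in Section \ref{sec:main}. Section \ref{sec:more} treats many holes, where the
minimal exponent is replaced by a transform of the pressure function, and round holes in higher dimensions. Section
\ref{sec:end} lists what remains open.

\section{Definitions and technical estimates.}\label{sec:def}

\subsection{Systems and holes.}
We consider a map $T:X\to X$ together with a family of \emph{holes} of one of three kinds.
\begin{itemize}
\item[(S)] $T$ is a mixing two-sided subshift of finite type of positive entropy. The holes are the cylinders.
\item[(E)] $T$ is a $C^2$ expanding map of the circle. The holes are the arcs.
\item[(A)] $T$ is a $C^2$ Anosov diffeomorphism of $\mathbb T^2$. The holes are the discs of a fixed Riemannian metric.
\end{itemize}
Through the usual coding, (S) includes one-sided shifts and the Markov holes of mixing Axiom A basic sets in any
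dimension. Arcs and discs are both written as balls $B(x,r)$. The \emph{core} of $B(x,r)$ is $B(x,r/2)$, and the core
of a cylinder is the cylinder itself.

Let $\varphi$ be a H\"older function with pressure $P(\varphi)=0$, and let $\mu$ be its equilibrium state. For an
invariant probability measure $\nu$ we denote the entropy by $H(\nu)$ and put
$$
\chi(\nu)=-\int\varphi\,d\nu,\qquad \chi=\min_\nu\chi(\nu),\qquad L=L(h)=\frac{\ln(1/h)}{\chi}.
$$
A measure or a periodic orbit that attains the minimum is called \emph{minimizing}. We have $\chi(\nu)>H(\nu)$ for
$\nu\ne\mu$ and $\chi(\mu)=H(\mu)>0$, so $\chi>0$. If $\varphi=-\ln|T'|$ or $\varphi=-\ln\|DT|_{E^u}\|$, then $\mu$ is
the absolutely continuous or the SRB measure, and $\chi(\nu)$ is the positive Lyapunov exponent of $\nu$.

\subsection{Survival and recurrence.}
Let $A$ be a set of measure $h>0$. Put $A_i=T^{-i}A$ and
$$
S[a,b)=\bigcap_{a\le i<b}(X\setminus A_i),\qquad s_t=\mu(S[0,t)),\qquad \gamma_t=1-\frac{s_{t+1}}{s_t}.
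$$
Empty intersections equal $X$, so $s_t=1$ for $t\le0$. The number $s_t$ is the \emph{survival probability}, and
$\gamma_t$ is the fraction of the surviving mass lost at time $t$. The \emph{escape rate} and the \emph{Poincar\'e
recurrence time} are
$$
\rho(A)=-\lim_{t\to\infty}\frac1t\ln s_t,\qquad \tau(A)=\min\{k\ge1:\mu(A_0\cap A_k)>0\}.
$$
For a hole $A$, let $p(A)$ be the least period of a periodic point in its core. Finally, put
$$
q_m=\mu\Big(A_0\cap\bigcup_{k=1}^mA_k\Big),\qquad e_m=m-\frac{q_m}{h^2}.
$$
Note that $e_m=m$ for $m<\tau(A)$. By the invariance of $\mu$,
\begin{equation}\label{eq:kac}
s_t-s_{t+1}=\mu(A_0\cap S[1,t+1))=h-q_t,\qquad t\ge0.
\end{equation}

\subsection{Gibbs measures and regular sets.}
A fine Markov partition gives a mixing two-sided subshift of finite type $(\Sigma,\sigma)$ and a coding map
$\pi:\Sigma\to X$. In case (E), $\pi$ depends only on the nonnegative coordinates. We lift $\varphi$, $\mu$ and the
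holes to $\Sigma$ without changing notation. This preserves pressures, $\chi$, and all survival and return
probabilities.

A \emph{window} is a finite interval $W\subset\mathbb Z$. We write $\varphi_W=\sum_{i\in W}\varphi\circ\sigma^i$.
The cylinder that carries a word $w$ on $[0,|w|)$ is $[w]$. The $\sigma$-algebras generated by the coordinates $i<b$
and $i\ge b$ are $\F_{<b}$ and $\F_{\ge b}$. We use the following classical facts; see \cite{Bo}, \cite{Ru} for the
first three and \cite[Section 6]{Je} for the last.
\begin{itemize}
\item[(G1)] The cylinder of $\omega$ over $W$ has measure $\asymp e^{\varphi_W(\omega)}$.
\item[(G2)] There are $C_0\ge1$ and $\theta<1$ such that for $g\ge0$, $E\in\F_{<b}$ and $F\in\F_{\ge b+g}$,
$$
|\mu(E\cap F)-\mu(E)\mu(F)|\le C_0\theta^g\mu(E)\mu(F),\qquad \mu(E\cap F)\le C_0\mu(E)\mu(F).
$$
\item[(G3)] $\sum_{|w|=m}\mu[w]^\beta\le C_\beta e^{mP(\beta\varphi)}$. The equilibrium state $\nu_\beta$ of
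$\beta\varphi$ is ergodic, and $\chi(\nu_\beta)$ and $H(\nu_\beta)$ are continuous in $\beta$.
\item[(G4)] (Ma\~n\'e's lemma.) If $\psi$ is H\"older and $\bar\psi=\max_\nu\int\psi\,d\nu$, then $\psi-\bar\psi$ is
a continuous coboundary plus a nonpositive function.
\end{itemize}
By (G4), $\varphi_W\le-\chi|W|+C$ everywhere, and $\varphi_W\ge-\chi|W|-C$ on the support of a minimizing measure.

Given a Borel set $A\subset\Sigma$ and a window $W=[a,a+n)$, let $A^-(j)$ and $A^+(j)$ be the unions of the cylinders
over $[a-j,a+n+j)$ that are contained in $A$ and that meet $A$, respectively. Put $\partial(j)=A^+(j)\setminus A^-(j)$.

\begin{definition}
Fix $K\in\mathbb N$ and a number $\theta<1$ for which (G2) holds. A set $A$ of measure $h$ is \emph{regular}, with a
window $W$ of length $n$, if $1\le n\le K\ln(1/h)$ and
$$
\mu(\partial(j))\le K\theta^jh\quad\text{for all } j\ge0.
$$
It is \emph{simple} if, in addition, every cylinder over $W$ that meets $A$ has measure at least $h/K$.
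\end{definition}

Below, $C$, $c$ and the implied constants depend only on the system and on $K,\theta$, unless a subscript indicates
otherwise. The measure $h$ is always small in terms of the same data. A simple set meets at most $K(K+1)$ cylinders
over $W$, each of measure at most $(K+1)h$. Hence, for a simple set,
\begin{equation}\label{eq:simple}
\varphi_W=\ln h+O(1)\ \text{ on } A,\qquad n\le L+C.
\end{equation}

\subsection{The loss of mass at each step.}
In this subsection $A$ is regular. After a shift we may assume that its window is $[0,n)$. The first lemma shows that
conditioning on survival changes the past only slightly. The induction is of the kind used for the Lov\'asz local
lemma.

\begin{lemma}\label{l:apriori}
Let $\Gamma=8C_0(K+1)$. For every $t$:
\begin{enumerate}
\item $s_t\ge e^{-\Gamma h}s_{t-1}$;
\item for every $g\ge0$ there are $U^\pm\in\F_{\ge-g}$ with $U^-\subset S[0,t)\subset U^+$ and
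$\mu(U^+\setminus U^-)\le Ch\theta^{g/2}s_t$;
\item $\mu(E\cap S[0,t))\le2C_0\mu(E)s_t$ for every $E\in\F_{<0}$.
\end{enumerate}
Moreover, the limit $\rho(A)$ exists.
\end{lemma}
\begin{proof}
We take $h$ so small that $e^{\Gamma hn}\le2$ and $e^{2\Gamma h}\le\theta^{-1/2}$. The three statements are trivial
for $t\le0$. Let $t\ge1$ and assume them for all smaller times. By \eqref{eq:kac} and the induction hypothesis,
$$
s_{t-1}-s_t\le\mu(A^+(0)\cap S[n,t))\le2C_0(K+1)h\,s_{t-n}\le\tfrac12\Gamma h\,s_{t-1}.
$$
This gives (1). For (2), put
$$
U^\pm=\bigcap_{0\le i<t}\sigma^{-i}\big(\Sigma\setminus A^\mp(g+i)\big).
$$
A point of $U^+\setminus U^-$ belongs to $\sigma^{-i}\partial(g+i)$ for some $i\in[0,t)$. For the largest such $i$ it
also belongs to $S[i+1,t)$. The set $\sigma^{-i}\partial(g+i)$ depends on the coordinates in $[-g,n+g+2i)$. Using (3)
for smaller times and then (1), we get
$$
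\mu(U^+\setminus U^-)\le\sum_{i\ge0}2C_0K\theta^{g+i}h\,s_{t-n-g-2i}
\le4C_0Kh\,s_t\sum_{i\ge0}\theta^{(g+i)/2}.
$$
This is (2). Taking $g=0$ and applying (G2) gives
$\mu(E\cap S[0,t))\le C_0\mu(E)(1+Ch)s_t$, which closes the induction.

The argument is symmetric under reversal of time. So there is also a set $V\in\F_{<t+n}$ with $V\supset S[0,t)$ and
$\mu(V)\le2s_t$. Then
$$
s_{t+u}\le\mu(V\cap S[t+n,t+u))\le4C_0s_ts_{u-n}\le8C_0s_ts_u,
$$
and $\rho(A)$ exists by subadditivity.
\end{proof}

Let $G$ be the least integer with $\theta^G\le h^8$, and put
$$
N=n+3G,\qquad M=2N=O(\ln(1/h)).
$$
We show next that the returns up to time $M$ determine the loss at all later times. Cutting out gaps, as we do in the
proof, is customary in the study of hitting times; see e.g.\ \cite{Ab}.

\begin{proposition}\label{p:loss}
For every $t\ge0$, with $m=\min(t,M)$,
$$
\gamma_t=h+h^2e_m+O(Mhq_m+M^2h^3).
$$
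\end{proposition}
\begin{proof}
For $t\le M$, equation \eqref{eq:kac} gives $s_t=1-th+O(Mq_t)$ and $\gamma_t=(h-q_t)/s_t$, and the claim follows.

For larger $t$ we need two decoupling estimates. Let $E$ be a Boolean combination of at most $2M+1$ sets $A_i$ with
$i\le b-N$, and let $F$ be such a combination with $i\ge b$. Then for all $u\in\mathbb Z$,
\begin{equation}\label{eq:dec}
|\mu(E\cap S[b,b+u))-\mu(E)s_u|\le h^4s_u,\qquad |\mu(E\cap F)-\mu(E)\mu(F)|\le h^4.
\end{equation}
Indeed, using the sets $A^\pm(G)$ we can place $E$ between two sets of $\F_{<b-2G}$, and $F$ between two sets of
$\F_{\ge b-G}$. In both cases the difference has measure $O(Mh^9)$. By Lemma \ref{l:apriori}(2), the set $S[b,b+u)$
lies between two sets of $\F_{\ge b-G}$ whose difference has measure $O(h^5s_u)$. Now \eqref{eq:dec} follows from
(G2) with the gap $G$.

Let $t>M$, and put
$$
Q=A_0\cap\bigcup_{k=1}^MA_k,\qquad R=\bigcup_{l=M+1}^{2M}A_l.
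$$
By \eqref{eq:dec}, $q_{2M}\le q_M+2Mh^2$. To bound $\mu(Q\cap R)$, we separate $A_0\cap\bigcup_{1\le k\le N}A_k$ from
$R$, and for each $N<k\le M$ we separate $A_0$ from $A_k\cap R$. This gives
\begin{equation}\label{eq:triple}
\mu(Q\cap R)\le q_M\,Mh+Mh\,q_{2M}+(M+1)h^4=O(Mhq_M+M^2h^3).
\end{equation}
By \eqref{eq:kac},
$$
s_t-s_{t+1}=\mu(A_0\cap S[M+1,t+1))-\mu(Q\cap S[M+1,t+1)).
$$
The last set differs from $Q\cap S[2M+1,t+1)$ by a subset of $Q\cap R\cap S[3M+1,t+1)$. We apply \eqref{eq:dec} with
$E=A_0$, $Q$ and $Q\cap R$, and divide by $s_t$. Since $s_{t-j}/s_t=1+O(Mh)$ for $0\le j\le3M$, we obtain from
\eqref{eq:triple}
\begin{equation}\label{eq:rough}
\gamma_t=h\,\frac{s_{t-M}}{s_t}-q_M+O(Mhq_M+M^2h^3).
\end{equation}
Together with the case $t\le M$, this shows that $\gamma_i=h+O(q_M+Mh^2)$ for all $i\ge0$. Therefore
$$
\frac{s_{t-M}}{s_t}=\prod_{i=t-M}^{t-1}(1-\gamma_i)^{-1}=1+Mh+O(Mq_M+M^2h^2).
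$$
Substituting this into \eqref{eq:rough} completes the proof.
\end{proof}

\begin{corollary}\label{c:loss}
With $m=\min(t,M)$ and $e^+=\max(e,0)$,
$$
\gamma_t\le h+h^2(e_m^++1),\qquad \rho(A)\le h+h^2(e_M^++2).
$$
If $e_m\ge0$, then $\gamma_t\ge h+h^2(e_m-1)$. If $e_M\ge0$, then $\rho(A)\ge h+h^2(e_M-1)$.
\end{corollary}
\begin{proof}
We have $q_m=(m-e_m)h^2$. So the error in Proposition \ref{p:loss} is $O(M^2h^3)$ when $e_m\ge0$, and
$O(Mh^3|e_m|+M^2h^3)$ otherwise. This gives the bounds on $\gamma_t$. The escape rate is the Ces\`aro limit of
$-\ln(1-\gamma_t)$, and this number lies between $\gamma_t$ and $\gamma_t+h^2$.
\end{proof}

\section{Maximal escape rate for a single hole.}\label{sec:main}

Throughout this section the system is of type (S), (E) or (A).

\medskip
\textbf{Theorem (Maximal Escape).}
\emph{There is a constant $C$ such that the following holds for all small $h$.
\begin{enumerate}
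\item Every hole $B$ of measure $h$ satisfies
$$
\tau(B)\le L+C,\qquad \rho(B)\le h+h^2\big(\min\{p(B),L\}+C\big).
$$
\item There is a hole $A$ of measure $h$ with $\tau(A)\ge L-C$. (In case (S), where not all measures occur, the
measure of $A$ lies in $[h/C,h]$.)
\item For each $D\ge0$ there is $D'>0$ with the following property, for $h$ small in terms of $D$. Every hole $A$ of
measure $h$ with $\tau(A)\ge L-D$ satisfies
$$
\rho(A)\ge h+h^2(L-D').
$$
If $B$ is a hole of the same measure and $\rho(B)\le\rho(A)-D'h^2$, then $s_t(A)=s_t(B)$ for $t\le\tau(B)$, and
$$
s_t(A)<s_t(B)\quad\text{for all } t>\tau(B).
$$
\end{enumerate}
In particular, for arcs and for discs,
$$
\sup_{\mu(A)=h}\rho(A)=h+\frac{h^2\ln(1/h)}{\chi}+O(h^2).
$$}

Call a hole $B$ of measure $h$ \emph{$D$-optimal} if $\rho(B)\ge h+h^2(L-D)$. In Section \ref{ss:geom} we attach a
window to each hole. For a ball it is the interval of times during which the images of the ball remain small. A
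periodic orbit is \emph{stably minimizing} if its invariant measure maximizes $\int\psi\,d\nu$ for all $\psi$ near
$\varphi$ in a H\"older norm.

\medskip
\textbf{Theorem (Location).}
\emph{Let $B$ be a $D$-optimal hole of measure $h$ with window $W$, and let $x\in B$.
\begin{enumerate}
\item We have $|W|=L+O_D(1)$ and $-\sum_{i\in W}\varphi(T^ix)=\chi|W|+O_D(1)$. Hence every weak limit of the measures
$|W|^{-1}\sum_{i\in W}\delta_{T^ix}$, as $h\to0$, is minimizing.
\item If $\mathcal O$ is a stably minimizing periodic orbit and $U$ is a neighborhood of $\mathcal O$, then
$T^ix\in U$ for all but $O_{D,U}(1)$ times $i\in W$.
\end{enumerate}
In the cases (E) and (A) the following also holds.
\begin{enumerate}\setcounter{enumi}{2}
\item If $\mathcal O$ is a minimizing periodic orbit, then the hole in part (2) of the previous theorem can be taken
to be a ball of some radius $r$ at distance $O(r)$ from $\mathcal O$.
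\item Unless $\mu$ is the measure of maximal entropy, there is $\varepsilon>0$ such that the union of all $D$-optimal
holes of measure $h$ has measure $O_D(h^\varepsilon)$.
\end{enumerate}}

\medskip
For example, let $Tx=2x-\frac{a}{2\pi}\sin2\pi x \bmod 1$ with $0<a<1$, and let $\mu$ be absolutely continuous. The
derivative is smallest at the fixed point $0$. So the maximal escape rate is $h+h^2\ln(1/h)/\ln(2-a)+O(h^2)$, and an
arc at distance $O(h)$ from $0$ achieves it to this precision. Part (4) contrasts with the doubling map, for which a
positive proportion of the Markov holes of each size are optimal among such holes \cite{GDA}.

\subsection{Balls in symbolic coordinates.}\label{ss:geom}
The window of a cylinder is the interval of coordinates that it prescribes. For balls we use Bowen sets. Let
$W=[a,b)$ with $a\le0<b$, where $a=0$ in case (E). Put
$$
\Delta(x,W,\delta)=\{y: d(T^iy,T^ix)<\delta\text{ for all } i\in W\}.
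$$
In case (A) let $\lambda^u=\|DT^b|_{E^u_x}\|$ and $\lambda^s=\|DT^a|_{E^s_x}\|$. In case (E) let both numbers be
$|(T^b)'(x)|$. The invariant directions are one-dimensional, so the standard distortion and Gibbs estimates
(\cite{Bo}, \cite[Chapter 7]{Pe}) give, for each fixed small $\delta$,
\begin{equation}\label{eq:bowen}
B\Big(x,\frac{c}{\max(\lambda^u,\lambda^s)}\Big)\subset\Delta(x,W,\delta)\subset
B\Big(x,\frac{C}{\min(\lambda^u,\lambda^s)}\Big).
\end{equation}
They also give $\mu(\Delta(x,W,\delta))\asymp e^{\varphi_W(x)}$, and show that $\lambda^u$, $\lambda^s$ and
$e^{\varphi_W}$ vary by a bounded factor on $\Delta(x,W,\delta)$. The \emph{window of} $B(x,r)$ is the smallest $W$
for which $\lambda^u,\lambda^s\ge1/r$.

\begin{lemma}\label{l:geom}
The constants $K$ and $\theta$ can be chosen so that the following holds.
\begin{enumerate}
\item Every small hole $A$ is simple with respect to its window, and all codes of points of its core lie in $A^-(K)$.
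\item The measure of $B(x,r)$ is continuous in $r$. Concentric balls of comparable measure have comparable radii, and
the endpoints of their windows differ by $O(1)$.
\item For every long admissible word $w$ there are a hole $B(w)$ with $\mu(B(w))\asymp\mu[w]$ and a window $I$ such
that all codes of points of $B(w)$ carry $w$ on $I$. The endpoints of $I$ and of the window of $B(w)$ differ by
$O(1)$. In case (E), $I=[0,|w|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For cylinders (1) and (3) are trivial. Let $A=B(x,r)$ have window $W=[a,b)$ and measure $h$. By \eqref{eq:bowen}, $A$
lies between two Bowen sets whose windows differ from $W$ by $O(1)$. Hence
\begin{equation}\label{eq:ball}
h\asymp e^{\varphi_W(y)}\quad\text{for all } y\in A.
\end{equation}
By (G1) and (G4), every cylinder over $W$ that meets $A$ has measure $\asymp h$, and $|W|=O(\ln(1/h))$.

Halving $r$ changes $W$ by $O(1)$, so $\mu$ is doubling. A doubling measure on a length space has the annular decay
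property \cite[Corollary 2.2]{Bu}: for some $\zeta>0$,
$$
\mu\big(B(x,r)\setminus B(x,(1-\epsilon)r)\big)\le C\epsilon^\zeta\mu(B(x,r)),\qquad 0<\epsilon<1.
$$
By \eqref{eq:bowen}, a cylinder over $[a-j,b+j)$ that meets $A$ projects to a set of diameter at most
$C\theta_1^jr$, with $\theta_1<1$. So $\partial(j)$ projects into the $C\theta_1^jr$-neighborhood of the boundary of
$A$. Annular decay (or doubling, for bounded $j$) now gives (1). It also gives the continuity in (2). Dividing $r$ by
a large factor lengthens $W$ by a large amount, and so divides $h$ by a large factor, by \eqref{eq:ball} and (G4).
This proves the rest of (2).

We prove (3) in case (A). The boundary of the Markov partition is a closed nowhere dense set
$\partial^s\cup\partial^u$ with $T\partial^s\subset\partial^s$ and $T^{-1}\partial^u\subset\partial^u$ \cite{Bo}. Fix
a small $\delta$ and a cylinder whose projection is at distance more than $\delta$ from this set. By mixing, $w$
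extends to a sequence $\omega$ that visits this cylinder at a time $a$ a bounded distance to the left of $w$, and at a
time $b-1$ a bounded distance to the right. Move the origin of time across $[a,b)$. The number
$\ln(\lambda^u/\lambda^s)$ changes sign and has bounded increments, so we can choose the origin with
$\lambda^u\asymp\lambda^s$.

Let $B(w)$ be the inner ball in \eqref{eq:bowen} for $x=\pi\omega$ and $W=[a,b)$. Its image at time $b-1$ misses
$\partial^s$, and its image at time $a$ misses $\partial^u$. Hence all its images at times in $W$ miss the boundary.
Each of them is connected, so it lies in the interior of a single rectangle. Thus all codes of points of $B(w)$ agree
with $\omega$ on $W$. The window of $B(w)$ differs from $W$ by $O(1)$, and its measure is given by \eqref{eq:ball}.
In case (E) the boundary is forward invariant. There we put $w$ on $[0,|w|)$ and use only the extension to the right.
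\end{proof}

\subsection{Early returns.}
By Corollary \ref{c:loss}, everything depends on the numbers $e_m$.

\begin{lemma}\label{l:returns}
Let $A$ be regular, with a window of length $n$.
\begin{enumerate}
\item $e_m\le n+C$ for all $m\le M$. In particular, $\tau(A)\le n+C$.
\item If $\max(0,n-D)\le m\le m'$, then $e_{m'}\ge e_m-C_D$.
\item If $A$ is simple and $A^-(K)\cap\sigma^{-p}A^-(K)\ne\emptyset$ for some $p\ge1$, then $e_m\le p+C$ for all
$m\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We assume that the window is $[0,n)$. For $k\ge n$ put $g=g(k)=\lfloor(k-n)/3\rfloor$. In (1) and (3) we may assume
$e_m\ge0$, so that $Mhq_m\le M^2h^3\le h^2$.

(1) We may assume $n<m\le M$. The sets $F_k=A_k\cap S[k+1,m+1)$, $n<k\le m$, are disjoint, and $\mu(F_k)\ge h-q_m$ by
\eqref{eq:kac}. The set
$$
\sigma^{-k}A^-(g)\cap\bigcap_{k<i\le m}\sigma^{-i}\big(\Sigma\setminus A^+(g+i-k)\big)\in\F_{\ge k-g}
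$$
is contained in $F_k$ and has measure at least $\mu(F_k)-C\theta^gh$. Applying (G2) to this set and to
$A^-(g)\in\F_{<n+g}$ gives $\mu(A_0\cap F_k)\ge h(h-q_m)-C\theta^gh^2$. We sum over $k$ and obtain
\begin{equation}\label{eq:late}
\mu\Big(A_0\cap\bigcup_{n<k\le m}A_k\Big)\ge(m-n-C)h^2.
\end{equation}
Hence $e_m\le n+C$. The bound on $\tau(A)$ follows, because $e_m=m$ for $m<\tau(A)$ and $M-n$ is large.

(2) For $k\ge n$, property (G2) gives
$$
\mu(A_0\cap A_k)\le(1+C_0\theta^g)\mu(A^+(g))^2\le(1+C\theta^g)h^2.
$$
For $\max(0,n-D)<k<n$, let $F$ be the union of the cylinders over $[n,k+n)$ that meet $A_k$. By (G1),
$\mu(F)\le C_D\mu(A^+(0))$. So $\mu(A_0\cap A_k)\le C_0\mu(A^+(0))\mu(F)\le C_Dh^2$. Summing over $m<k\le m'$ gives
$q_{m'}-q_m\le(m'-m+C_D)h^2$.

(3) Let $D_0>K$ be a large constant. If $p>n-D_0$, then (1) suffices. Otherwise take
$\omega\in A^-(K)\cap\sigma^{-p}A^-(K)$, and let $E$ be its cylinder over $[-K,n+p+K)$. Then $E\subset A_0\cap A_p$.
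We have $\varphi_{[0,n+p)}=\varphi_{[0,n)}+\varphi_{[p,p+n)}-\varphi_{[p,n)}$. So \eqref{eq:simple}, (G1) and (G4)
give
$$
\mu(E)\ge c\,h^2e^{\chi(n-p)}\ge2(n-p)h^2.
$$
If $k\ge n+p+K$, then $\mu(E\cap A_k)\le Ch\mu(E)$ by (G2). If $n<k<n+p+K$, then $A_k$ is covered by at most $K(K+1)$
cylinders over $[n+p+K,k+n)$, and so $\mu(E\cap A_k)\le Ce^{-\chi(k-p)}\mu(E)$. For large $D_0$ and small $h$, the set
$E'=E\setminus\bigcup_{n<k\le M}A_k$ therefore has measure at least $\mu(E)/2\ge(n-p)h^2$.

For $m<p$ we have $e_m\le m<p$. For $p\le m\le n$ we have $q_m\ge\mu(E')$, so $e_m\le p$. For $m>n$, the set $E'$ is
disjoint from the set in \eqref{eq:late}, so $q_m\ge(m-p-C)h^2$.
\end{proof}

\begin{corollary}\label{c:long}
Every regular set satisfies $\rho(A)\le h+h^2(n+C)$. If $\tau(A)\ge n-D$ and $\tau(A)$ is large in terms of $D$, then
$\rho(A)$ and all $\gamma_t$ with $t\ge\tau(A)$ are at least $h+h^2(\tau(A)-C_D)$.
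\end{corollary}
\begin{proof}
Combine Corollary \ref{c:loss} with Lemma \ref{l:returns}(1), and with Lemma \ref{l:returns}(2) for $m=\tau(A)-1$.
\end{proof}

\subsection{Words without long overlaps.}\label{ss:words}
Fix $g_0$ such that any two admissible words can be joined by a word of length $g_0$. By (G4) there is a minimal
subshift $Y\subset\Sigma$ on which $\varphi_W=-\chi|W|+O(1)$. Since $\Sigma$ is not minimal, some admissible word
$u_0$ does not occur in $Y$. We use such words as markers, as in Gilbert's synchronized codes \cite{Gi}.

\begin{lemma}\label{l:marker}
Let $u$ and $y$ be admissible words such that $u$ does not occur in $y$. There is an admissible word $w(y,u)$, of
length at most $|y|+g_0+|u|$, that begins with $y$, ends with $u$, and contains $u$ nowhere else. If $w=w(y,u)$ and
$w'=w(y',u)$ have the same length $\ell$, then $[w]\cap\sigma^{-k}[w']=\emptyset$ for $1\le k\le\ell-|u|$.
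\end{lemma}
\begin{proof}
Join $y$ to $u$, and cut the result at the end of the first occurrence of $u$. An overlap with
$1\le k\le\ell-|u|$ would make the final $u$ of $w$ a nonfinal occurrence of $u$ in $w'$.
\end{proof}

\subsection{Proof of the Maximal Escape Theorem.}\label{ss:proof}
(1) By Lemma \ref{l:geom}(1), the hole $B$ is simple, so its window has length $n\le L+C$. If $\omega$ codes a point
of period $p(B)$ in the core, then $\sigma^{p(B)}\omega$ codes the same point. So Lemma \ref{l:returns} gives
$\tau(B)\le L+C$ and $e_M\le\min\{p(B),L\}+C$. Now apply Corollary \ref{c:loss}.

(2) Let $y$ be a word of length $m$ that occurs in $Y$, and put $w=w(y,u_0)$. Then $\mu[w]\asymp e^{-\chi m}$. By
Lemma \ref{l:marker}, every hole contained in a shift of $[w]$ has recurrence time greater than $m-|u_0|$. In case
(S), choose $m=L+O(1)$ so that $h/C\le\mu[w]\le h$, and take $A=[w]$. In the other cases, choose $m=L+O(1)$ so that
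$h\le\mu(B(w))\le Ch$, and let $A$ be the concentric ball of measure $h$.

(3) The window of $A$ has length at most $L+C$. So Corollary \ref{c:long} gives
\begin{equation}\label{eq:good}
\rho(A)\ge h+h^2(L-C_D),\qquad \gamma_t(A)\ge h+h^2(L-C_D)\quad\text{for } t\ge\tau(A).
\end{equation}
Suppose that $\rho(B)\le\rho(A)-D'h^2$, where $D'$ is large in terms of $D$, and let $h$ be so small that $L>D'$. By
(1), $\rho(B)\le h+h^2(L+C-D')$. Then $\tau(B)<\tau(A)$, since otherwise \eqref{eq:good} would hold for $B$.

Let $n$, $M$ and $e_m$ now refer to $B$. By Corollary \ref{c:loss}, $e_M\le L+C-D'$. If $t\ge\tau(A)$, then
$m=\min(t,M)\ge n-D-C$, so $e_m\le e_M+C_D$ by Lemma \ref{l:returns}(2). Hence
$$
\gamma_t(B)\le h+h^2(L+C_D-D')<\gamma_t(A)\quad\text{for } t\ge\tau(A).
$$
For $t<\tau(A)$, equation \eqref{eq:kac} gives
$$
\gamma_t(A)=\frac h{1-th},\qquad \gamma_t(B)\le\frac{h-q_t(B)}{1-th}.
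$$
Thus $\gamma_t(B)<\gamma_t(A)$ for all $t\ge\tau(B)$, while both equal $h/(1-th)$ for $t<\tau(B)$. Since
$s_t=\prod_{0\le i<t}(1-\gamma_i)$, the theorem is proved. \qed

\subsection{Proof of the Location Theorem.}
(1) Corollary \ref{c:long} gives $|W|\ge L-D-C$. By \eqref{eq:simple}, $|W|\le L+C$ and
$-\varphi_W(x)=\chi L+O(1)$. Since $|W|\to\infty$, every weak limit $\nu$ is invariant, and $\chi(\nu)=\chi$.

(2) Take a Lipschitz function $f\ge0$ that vanishes on $\mathcal O$ and equals $1$ outside $U$. For small
$\epsilon>0$, the maximal average of $\varphi+\epsilon f$ is attained on $\mathcal O$, so it equals $-\chi$. By (G4),
$\varphi_W+\epsilon f_W\le-\chi|W|+C_U$. Together with (1), this bounds $f_W(x)$.

(3) In Section \ref{ss:words} we may choose $Y$ among the sequences all of whose shifts project to $\mathcal O$. Let
$A$ be the ball constructed in Section \ref{ss:proof}, and let $r$ be its radius. By Lemma \ref{l:geom}(2) and (3), a
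code of its center agrees with some $\omega\in Y$ on a window that contains $0$ and differs from the window of $A$ by
$O(1)$. By \eqref{eq:bowen}, the center is at distance $O(r)$ from $\pi\omega\in\mathcal O$.

(4) By (1), there are $O_D(L)$ possible windows, each of length $n=L+O_D(1)$. By (G3), the cylinders over one window
that have measure at least $h/K$ have total measure at most
$$
Ch^{-1}e^{nP(2\varphi)}\le C_De^{L(P(2\varphi)+\chi)}.
$$
Now $P(2\varphi)+\chi=(H(\nu_2)-\chi(\nu_2))+(\chi-\chi(\nu_2))$ is a sum of two nonpositive terms. If it vanishes,
then $\nu_2=\mu$ and $\mu$ is minimizing. Since $\mu$ has full support, (G4) then shows that $\chi(\nu)=\chi$ for all
$\nu$, and so $\mu$ maximizes entropy. \qed

\subsection{Holes shrinking to a point.}
The same estimates separate some of the points that are tied at first order. For the doubling map the next formula
was observed numerically in \cite{De}.

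\begin{corollary}
In case (E), let $x$ be a nonperiodic point whose orbit lands on a periodic orbit with invariant measure $\nu$. Then
closed arcs $A\ni x$ of measure $h$ satisfy
$$
\rho(A)=h+\frac{h^2\ln(1/h)}{\chi(\nu)}+O_x(h^2).
$$
\end{corollary}
\begin{proof}
Let $[0,n)$ be the window of $A$. By \eqref{eq:simple}, $n\chi(\nu)=\ln(1/h)+O_x(1)$. The points $T^kx$, $k\ge1$,
form a finite set that does not contain $x$. For $k\le n$, the length of $T^kA$ is exponentially small in $n-k$. So
$\tau(A)\ge n-C_x$, and Corollary \ref{c:long} applies.
\end{proof}

\section{Two generalizations.}\label{sec:more}

\subsection{Many holes.}
Suppose that the measure $h$ may be divided among many holes. In case (E) or (A), fix $\alpha\ge0$. Let
$\rho_\alpha(h)$ be the supremum of the escape rates through unions of at most $h^{-\alpha}$ disjoint balls, of
arbitrary radii, with total measure $h$.

\begin{theorem}\label{t:many}
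As $h\to0$,
$$
\rho_\alpha(h)=h+(\kappa(\alpha)+o(1))\,h^2\ln\frac1h,\qquad
\kappa(\alpha)=\inf_{\beta>1}\frac{\beta+\alpha(\beta-1)}{-P(\beta\varphi)}.
$$
\end{theorem}

We have $\kappa(0)=1/\chi$. The proof places the holes along typical orbits of an equilibrium state $\nu_\beta$. In
this sense the number of holes sets a temperature, and a single hole corresponds to temperature zero.

\begin{proof}
Denote the fraction under the infimum by $\kappa_\beta$.

\emph{Upper bound.} Fix $\beta>1$, and allow the constants to depend on $\alpha$ and $\beta$. Let $A=\bigcup B_i$.
Shift each $B_i$ in $\Sigma$ so that its window becomes $[0,n_i)$, and let $A'$ be the union of the shifted sets. The
survivor sets of $A$ and $A'$ contain each other after a change of the time interval that does not depend on its
length. So $A$ and $A'$ have the same escape rate. Also $h'=\mu(A')\le h$.

Put $n=\lceil\kappa_\beta\ln(1/h)\rceil$. We bound the measure of the cylinders over $[-j,n+j)$ that meet both $A'$
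and its complement. Let $j'=\lfloor j/2\rfloor$. The balls with $n_i\le n+j'$ contribute at most $K\theta^{j'}h$. The
other balls are covered by at most $K(K+1)h^{-\alpha}$ cylinders over $[0,n+j')$. By H\"older's inequality and (G3),
these have total measure at most
$$
Ch^{-\alpha(1-1/\beta)}e^{(n+j')P(\beta\varphi)/\beta}\le Ch\,e^{j'P(\beta\varphi)/\beta}.
$$
Since $P(\beta\varphi)<0$, the set $A'$ is regular, with new constants $K,\theta$, for a window of length at most
$n+C\ln(h/h')+C$. By Corollary \ref{c:long},
$$
\rho(A')\le h'+h'^2\big(n+C\ln(h/h')+C\big)\le h+h^2(n+C).
$$

\emph{Choice of a measure.} Put $a_\beta=\chi(\nu_\beta)-H(\nu_\beta)$ and $b_\beta=\chi(\nu_\beta)/(1+\alpha)$. Since
$-P(\beta\varphi)=\beta\chi(\nu_\beta)-H(\nu_\beta)$, we have
$$
1/\kappa_\beta=s\,a_\beta+(1-s)\,b_\beta,\qquad s=(\beta+\alpha(\beta-1))^{-1}.
$$
Note that $a_1=0<b_1$. If $a_\beta=b_\beta$ for some $\beta>1$, then
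$1/\max(a_\beta,b_\beta)=\kappa_\beta\ge\kappa(\alpha)$. Otherwise $a_\beta<b_\beta$ for all $\beta>1$, and both
$1/b_\beta$ and $\kappa_\beta$ tend to $(1+\alpha)/\chi$ as $\beta\to\infty$. It therefore suffices to fix $\beta$
and $\kappa<1/\max(a_\beta,b_\beta)$, and to construct a union with escape rate at least
$h+h^2(\kappa\ln(1/h)-C)$. We may assume $\kappa>1/\chi$, since otherwise one hole suffices.

\emph{Lower bound.} Let $m=\lfloor\kappa\ln(1/h)\rfloor$ and $\nu=\nu_\beta$, and let $\epsilon>0$ be small. By the
Birkhoff and Shannon--McMillan--Breiman theorems, for large $m$ there are at least $e^{m(H(\nu)-\epsilon)}$ words $y$
of length $m$ with $\mu[y]\ge e^{-m(\chi(\nu)+\epsilon)}$. By the choice of $\kappa$, we can select at most
$h^{-\alpha}$ of them with total measure at least $h^{1-\delta}$, for a fixed $\delta>0$.

Choose $g=O(\ln m)$ so that at least $4m$ admissible words of length $g$ end with $u_0$. Let $z$ be a word of length
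$g$ that occurs in $Y$. Replace each $y$ by an admissible word $y'=zvy$ with $|v|=g_0$. Each $y'$ has at most $2m$
subwords of length $g$. By averaging, some word $u$ of length $g$ ending with $u_0$ is absent from words $y'$ that
carry at least half of the total measure. Keep these words, and form $w=w(y',u)$ and the balls $B(w)$.

There are $O(mg)$ possibilities for the window $I$ of Lemma \ref{l:geom}(3). Keep the balls with the window that
carries the largest measure, and let $\ell=|I|\ge m$. These steps lose a factor of at most $m^{C}$, so the total
measure still exceeds $h$. The balls are disjoint, because they carry different words on $I$. Each has measure at
most $Ce^{-\chi m}\le h$. So a subfamily has total measure in $[h,2h]$. Shrink its balls, multiplying all measures by
the same factor, to obtain a union $A$ of measure $h$. By Lemma \ref{l:geom}, $A$ is regular with a window of length
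$\ell+O(1)$.

Two of our words cannot overlap with a shift $1\le k\le\ell-g$, by Lemma \ref{l:marker}. An overlap with
$\ell-g<k\le\ell-|u_0|$ would put the final $u_0$ of one word inside the initial $z$ of the other, which is also
impossible. Hence $\tau(A)>\ell-|u_0|$, and Corollary \ref{c:long} gives $\rho(A)\ge h+h^2(m-C)$.
\end{proof}

\subsection{Round holes in higher dimensions.}
In dimension three or more, a round ball need not be simple. Corollary \ref{c:loss} still applies, and for linear
maps it solves the problem. Let $T$ be a hyperbolic automorphism of $\mathbb T^d$, and let $\mu$ be Lebesgue measure.
For a monic irreducible factor $f\in\mathbb Z[x]$ of the characteristic polynomial, let $\mathcal M(f)$ be the product
of the moduli of its roots outside the unit circle. Put
$$
\eta=\min_f\frac{\ln\mathcal M(f)}{\deg f}>0.
$$
This constant was introduced by Fannjiang and Wo\l owski \cite{FW} in the study of dissipation by noise. The
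frequency estimate \eqref{eq:freq} below is of the type that they use.

\begin{theorem}\label{t:torus}
The maximal escape rate through a Euclidean ball of volume $h$ is
$$
h+(1+o(1))\,\frac{h^2\ln(1/h)}{d\eta},\qquad h\to0.
$$
\end{theorem}

Here $\chi$ is the entropy of $T$. So $d\eta\le\chi$, with equality if the characteristic polynomial is irreducible.
For a product of two cat maps with different entropies the inequality is strict, and the best small round holes leak
faster than all cylinders of the same measure.

\begin{proof}
Let $B=B(x,r)$ and $n_0=\ln(1/r)/\eta$. Cylinders over $[-j,j)$ project to sets of exponentially small diameter. So
all balls of radius $r$ are regular with a common window, which we take long enough that $M>2n_0$. By Corollary
\ref{c:loss}, it suffices to show that $\sup_xe_M=(1+o(1))n_0$. Fix a small $\delta>0$, and allow the constants to
depend on it.

\emph{Lower bound.} Let $f$ attain the minimum, and let $d'=\deg f$. A nonzero rational vector in the kernel of
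$f(T^*)$, where $T^*$ is the transpose, generates an invariant rational subspace of dimension $d'$. The integer
points of this subspace define a surjective homomorphism $\Pi:\mathbb T^d\to\mathbb T^{d'}$ with $\Pi T=T_1\Pi$, where
$T_1$ has characteristic polynomial $f$.

If $B_0\cap B_k\ne\emptyset$, then $(T_1^k-I)\Pi x$ lies in the projection of $T_1^kB(0,Cr)+B(0,Cr)$. Since $T_1$ is
diagonalizable over $\mathbb C$, this set has volume at most $Cr^{d'}e^{kd'\eta}$. Surjective homomorphisms preserve
Lebesgue measure. Hence $\tau(B)>k_1=\lfloor(1-\delta)n_0\rfloor$ for all $x$ outside a set of measure $O(r^\delta)$.
Since $T^k-I$ is surjective, we also have $\int\mu(B_0\cap B_k)\,dx=h^2$ for all $k\ge1$. Averaging over the centers
with $\tau(B)>k_1$, we find one with $q_M\le(M-k_1)h^2(1+O(r^\delta))$. For this center, $e_M\ge k_1-1$.

\emph{Upper bound.} We claim that
\begin{equation}\label{eq:freq}
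\max(|\xi|,|T^{*k}\xi|)\ge ce^{\eta k}\quad\text{for all } \xi\in\mathbb Z^d\setminus\{0\},\ k\ge0.
\end{equation}
Take a maximal chain of $T^*$-invariant rational subspaces, and let $\xi\in V_i\setminus V_{i-1}$. The quotient
$V_i/V_{i-1}$ can be identified with a field $\mathbb Q(\lambda)$, on which $T^*$ acts as multiplication by $\lambda$.
We scale the identification so that integer vectors go to algebraic integers. Let $\zeta\ne0$ be the image of $\xi$,
and let $f$ now be the minimal polynomial of $\lambda$. The product of $\max(|\zeta|,|\lambda^k\zeta|)$ over all
complex embeddings equals $|\mathrm{Norm}\,\zeta|\,\mathcal M(f)^k\ge e^{k\eta\deg f}$. Each factor is at most
$C\max(|\xi|,|T^{*k}\xi|)$, and \eqref{eq:freq} follows.

Put $k_0=\lceil(1+4\delta)n_0\rceil$. Suppose that the $C^j$ norms of two functions $\psi,\psi'$ are at most
$C_jr^{-j(1+2\delta)}$ for all $j\ge0$. Then, for $k\ge k_0$ and small $r$,
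\begin{equation}\label{eq:smooth}
\Big|\int\psi\cdot\psi'\circ T^k-\int\psi\int\psi'\Big|\le h^3.
\end{equation}
Indeed, by \eqref{eq:freq}, each term in the Fourier expansion of the difference contains a frequency of size at
least $cr^{-1-4\delta}$. So the sum is $O_j(r^{2\delta j-d(1+4\delta)})$ for every $j>d$.

Take smooth functions $0\le\psi^-\le1_B\le\psi^+\le1$ with $\int(\psi^+-\psi^-)\le Cr^\delta h$ and with $C^j$ norms
at most $C_jr^{-j(1+\delta)}$. By \eqref{eq:smooth},
\begin{equation}\label{eq:pairs}
\mu(B_0\cap B_k)=h^2(1+O(r^\delta)),\qquad k\ge k_0.
\end{equation}
In the same way, $\mu(B'_0\cap B'_k)\le Ch^2$ for $B'=B(x,2r)$ and $k\ge k_0$.

We may assume $q_M\le Mh^2$, since otherwise $e_M<0$. Let $k_0\le k<l\le M$, and put $i=l-k$ and
$Z=B_0\cap B_k\cap B_l$. If $\|T\|^i\le r^{-\delta}$, we apply \eqref{eq:smooth} with $\psi=\psi^+$ and
$\psi'=\psi^+\cdot\psi^+\circ T^i$. Since $\int\psi'\le q_M+Cr^\delta h$, we get $\mu(Z)\le Cr^\delta h^2$.

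If $\|T\|^i>r^{-\delta}$, then the restrictions of $T^{-i}$ and $T^{-l}$ to $E^u$ have norm at most $r^{\epsilon}$,
for some $\epsilon\in(0,\delta)$ that depends only on $T$ and $\delta$. Choose at least $r^{-\epsilon}/3$ vectors
$v\in E^u$ of length at most $r^{1-\epsilon}$, at mutual distances at least $3r$. The translates $Z+T^{-l}v$ lie in
$B'_0\cap B'_k$. They are disjoint, because their images under $T^l$ lie in the disjoint balls $B+v$. So
$\mu(Z)\le Cr^\epsilon h^2$.

By \eqref{eq:pairs} and the Bonferroni inequality, $q_M\ge(M-k_0)h^2-CM^2r^\epsilon h^2$. Thus $e_M\le k_0+1$ for
every center. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks.}\label{sec:end}
For the systems considered here, placing a small hole so that it leaks fastest is a problem of ergodic optimization.
The principle of Bunimovich and Yurchenko, that late returns give fast escape, still finds the maximum up to
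$O(h^2)$. Distortion decides where the late returns are, and it confines the best holes to a set of polynomially small
measure.

Our estimates leave three questions open. The first is the behavior of the bounded coefficient of $h^2$ in the
maximum. The second is the analogue of Theorem \ref{t:torus} for nonlinear Anosov diffeomorphisms of dimension at
least three. The third is the same problem for dispersing billiards, where the singularities cut a hole while it is
being stretched.

\end{document}
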